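# Truthful Envy-free Auctions Cannot Beat the Grand Bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auction is envy-free if no buyer prefers another buyer's bundle and payment to its own. Brânzei, Filos-Ratsikas, Miltersen and Zeng showed that, for linear buyers with known budgets, a truthful envy-free auction can be nearly efficient in a competitive market. They asked how far this extends. We prove that for general valuations the loss is as large as it can be. With $n$ buyers and $O(n^3\log n)$ items, every universally truthful envy-free auction has approximation ratio at least $n-3$ for welfare, while selling all the items as one bundle achieves $n$. The bound allows arbitrary bundle prices and unlimited computation, and it holds for i.i.d. buyers from a known distribution. For $m$ identical units, the optimal deterministic ratio is exactly $\min\{n,m\}$. Randomization makes this ratio logarithmic, but cannot make it constant, even under truthfulness in expectation.

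## 1 Introduction

A seller running an auction would like the goods to reach those who value them most. It would also like bidding honestly to be safe, and would like no buyer to see another get a better deal. These three requirements are efficiency, truthfulness and envy-freeness. The last one holds automatically when all buyers choose freely from the same list of prices, as in a Walrasian equilibrium.

Efficiency is compatible with either of the other two. The VCG mechanism is efficient and truthful, and every efficient allocation can be supported by envy-free payments [SS71]. All three hold together for unit-demand buyers [Leo83], but not for general valuations [Pap03].

It is then natural to keep truthfulness and envy-freeness and to approximate the welfare. Brânzei, Filos-Ratsikas, Miltersen and Zeng [BFMZ17] did so for multi-unit auctions with linear valuations and known budgets. Their mechanism posts a single envy-free price, and its welfare loss vanishes with the market share of the largest buyer. They proposed extending this program to nonlinear valuations and to auctions with different goods.

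One truthful envy-free auction is always available: sell the *grand bundle* of all items in a second-price auction. It serves one buyer and may lose a factor of $n$. We show that in general nothing better is possible.

### 1.1 Model and Results

There are $n$ buyers with monotone valuations over $m$ indivisible items, and quasi-linear utilities. Payments are nonnegative. The seller may price bundles in any way and may leave items unsold, provided the realized outcome is envy-free. Our lower bounds therefore cover Walrasian item pricing as a special case.

**Main Theorem** (informal). *For envy-free auctions with general valuations:*

- *With $O(n^3\log n)$ different items, the optimal approximation ratio of universally truthful mechanisms is between $n-3$ and $n$.*
- *With identical units, the optimal ratio of deterministic truthful mechanisms is exactly $\nu=\min\{n,m\}$.*
- *With identical units, a universally truthful mechanism achieves $1+\log_2\nu$. Every mechanism that is truthful in expectation has ratio $\Omega(\sqrt{\log\nu/\log\log\nu})$.*

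The first statement is our main result. Its hard markets are highly competitive: in the optimal allocation, each buyer contributes about a $1/n$ share of the welfare. Even so, the expected number of buyers that a truthful envy-free mechanism serves is barely more than one. The same bound holds for revenue.

The proof builds a market in which two buyers can both be served only with bundles that each of them regards as interchangeable. Envy-freeness forces them to pay the same amount, so money cannot be used to settle a disagreement between them. The choice of what to sell becomes a voting rule, and the Gibbard–Satterthwaite theorem shows that it essentially ignores one of the two.

The lower bounds for identical units rest on a second principle. In a truthful envy-free mechanism, a group of identical buyers cannot lower its utility by raising its valuations together, however large the group is.

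We also treat Walrasian pricing of identical units. If valuations are concave and each buyer wants at most $d$ units, the optimal ratio tends to $d$ as the market grows.

### 1.2 Related Work

Envy-free pricing was studied as an optimization problem by Guruswami et al. [GHK+05]. Feldman, Gravin and Lucier [FGL16] obtained constant welfare guarantees for equilibrium pricing of bundles when the valuations are known. Goldberg and Hartline [GH03] showed that truthful envy-free auctions for a digital good cannot approximate revenue within a constant factor. Welfare is easy to maximize in their setting.

The closest results concern exact efficiency. Pápai [Pap03] proved that no Groves mechanism is envy-free for general valuations, although envy-free ones exist for superadditive valuations. Cohen et al. [CFF+11] obtained all three properties for buyers who are additive up to a common capacity. Feldman and Lai [FL12] showed that this fails when the capacities differ. These impossibility results rule out ratio $1$. We know of no earlier unbounded lower bound on the welfare ratio that follows from truthfulness and envy-freeness alone.

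Azevedo and Budish [AB19] showed that envy-free mechanisms are approximately truthful in large markets, so our results depend on truthfulness being exact. Barberà and Jackson [BJ95] found inefficiency that persists in large strategy-proof exchange economies, under assumptions that include non-bossiness. We make no such assumption. Ron [Ron24] proved a $\min\{n,m\}$ bound for a different class, deterministic obviously strategy-proof mechanisms.

Our hard market uses partitions whose parts cross-intersect, an idea from Nisan's communication lower bound [Nis02]. Lemma 3 is a version of the monotonicity property familiar from social choice. The upper bounds in this paper use standard auctions.

## 2 Preliminaries

There are $n\ge2$ buyers and a set $M$ of $m\ge2$ items. Buyer $i$ has a private monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$, and no budget constraint. In a *multi-unit auction* the items are identical, and we write $v_i(x)$ for the value of $x$ units.

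An *outcome* gives each buyer a bundle $S_i$ and a payment $P_i\ge0$, with the bundles pairwise disjoint. The *utility* of buyer $i$ is $u_i=v_i(S_i)-P_i$.

**Definition 1 (Envy-free outcome).** An outcome is *envy-free* if, for all buyers $i$ and $j$,
$$u_i\ge0\qquad\text{and}\qquad u_i\ge v_i(S_j)-P_j .$$

In particular, buyers with the same valuation have the same utility. In a *Walrasian envy-free pricing*, each item has a price and each buyer purchases a utility-maximizing bundle. Such an outcome satisfies Definition 1.

**Example 1 (VCG creates envy).** Let there be two units, with $v_1(1)=v_1(2)=4$, $v_2(1)=4$ and $v_2(2)=7$. VCG gives one unit to each buyer. Buyer 1 pays $3$ and buyer 2 pays $0$.

**Mechanisms.** A mechanism maps reported valuations to a possibly random outcome. We assume that all mechanisms are measurable. A mechanism is *envy-free* if, on every profile, its outcome is envy-free with probability one.

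**Definition 2 (Truthfulness).** A mechanism is *truthful in expectation* if reporting the true valuation maximizes each buyer's expected utility, whatever the others report. A deterministic mechanism with this property is *truthful*. A *universally truthful envy-free* mechanism is a distribution over deterministic mechanisms that are truthful and envy-free.

**Objectives.** The welfare is $\mathcal{SW}=\sum_i v_i(S_i)$ and the revenue is $\sum_iP_i$. In an envy-free outcome the revenue is at most the welfare. Let $OPT$ be the maximum welfare of an allocation. The *approximation ratio* of a mechanism is the least $\alpha$ such that $\alpha\cdot\mathbb E[\mathcal{SW}]\ge OPT$ on every profile.

**Lemma 1.** *The second-price auction for the grand bundle is truthful and envy-free, and has ratio at most $\min\{n,m\}$.*

**Proof.** Truthfulness is standard. The price is at most the winner's value for $M$ and at least every other buyer's, so there is no envy. In any allocation at most $\min\{n,m\}$ buyers have positive value, and each has value at most $\max_i v_i(M)$. ∎

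We use the following classical result.

**Gibbard–Satterthwaite Theorem** [Gib73, Sat75]. *Let $R$ be a finite set with $|R|\ge3$, and let $F$ map pairs of linear orders on $R$ onto $R$. Suppose neither voter can obtain an element it ranks higher by misreporting its order. Then one of the voters is a dictator: $F$ always selects that voter's top element.*

## 3 The grand bundle is optimal

**Theorem 1.** *Let $0<\epsilon<1/3$ and*
$$m\ \ge\ n+n(n-1)\left\lceil (n+1)\log_2(n^2/\epsilon)\right\rceil .$$
*There is a distribution over valuations such that, when the $n$ valuations are drawn from it independently:*

- *with probability at least $1-\epsilon$, some envy-free outcome has welfare and revenue at least $n$;*
- *every universally truthful envy-free mechanism has expected welfare, and hence expected revenue, at most $(1+\epsilon)^2$.*

*In particular, every such mechanism has approximation ratio at least $(1-3\epsilon)n$.*

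For $n\ge4$, taking $\epsilon=1/n$ gives ratio $n-3$ with $m=O(n^3\log n)$.

Set $\gamma=\epsilon/n^2$, $\lambda=\lceil (n+1)\log_2(1/\gamma)\rceil$ and $K=2^\lambda$. Consider the following market.

> **THE HARD MARKET**
>
> - *Items.* There is an item $r$ for each $r\in[n]$. There is an item $(r,r',t,\beta)$ for all $1\le r<r'\le n$, $t\in[\lambda]$ and $\beta\in\{0,1\}$. Any further items are worthless.
> - *Plans.* A plan is a string $k\in\{0,1\}^\lambda$. Its $n$ *parts* are, for $r\in[n]$,
> $$B(k,r)=\{r\}\cup\{(r,r',t,k_t): r'>r,\ t\in[\lambda]\}\cup\{(r',r,t,1-k_t): r'<r,\ t\in[\lambda]\}.$$
> - *Valuations.* A type is a vector $a\in\mathbb R_{\ge0}^K$ indexed by plans. It defines
> $$v_a(S)=\max\{a_k: S\text{ contains a part of plan }k\},$$
> with $v_a(S)=0$ if $S$ contains no part.
> - *Distribution.* The coordinates of a type are independent. Each is $0$ with probability $1-\gamma$, and otherwise uniform on $[1,1+\epsilon]$.

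**Lemma 2.** *The parts of one plan are pairwise disjoint. Parts of different plans intersect.*

**Proof.** Let $r<r'$. For each $t$, the part $B(k,r)$ contains $(r,r',t,k_t)$ and the part $B(k',r')$ contains $(r,r',t,1-k'_t)$. These are the only items the two parts can share, and they coincide exactly when $k_t\ne k'_t$. Two parts with the same index $r$ share item $r$. ∎

### Outcomes that benefit two buyers

Fix a deterministic, truthful, envy-free mechanism. Fix two buyers, called 1 and 2, and the reports of all the others. A *profile* now means a pair $(a,b)$ of types for these two buyers.

Suppose both have positive utility at $(a,b)$. Then each of $S_1,S_2$ contains a part. The bundles are disjoint, so by Lemma 2 all parts contained in either one belong to a single plan $k$. Buyer 1 therefore values both bundles at $a_k$, and buyer 2 values both at $b_k$. Envy-freeness gives $P_1=P_2$. Writing $P$ for this payment, we have
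$$0\le P<\min\{a_k,b_k\}.$$
We say that $(a,b)$ has the *joint outcome* $(k,P)$.

**Lemma 3.** *Suppose $(a,b)$ has joint outcome $(k,P)$. Let $a'$ satisfy $a'_k>P$ and*
$$a'_k-a_k>a'_l-a_l\qquad\text{for all } l\ne k .$$
*Then $(a',b)$ has joint outcome $(k,P)$. The same holds with the two buyers exchanged.*

**Proof.** Let buyer 1 receive $S'$ and pay $P'$ at $(a',b)$. Truthfulness for type $a'$ gives $v_{a'}(S')-P'\ge a'_k-P>0$. So $v_{a'}(S')=a'_l$ for some plan $l$ that has a part inside $S'$, and
$$a'_l-P'\ge a'_k-P .$$
Truthfulness for type $a$ gives
$$a_k-P\ge v_a(S')-P'\ge a_l-P' .$$
Adding these yields $a'_l-a_l\ge a'_k-a_k$, so $l=k$. The two inequalities then give $P'=P$.

Buyer 2 does not envy buyer 1, so its utility is at least $b_k-P>0$. The outcome is therefore joint. Its plan is $k$, since $S'$ contains a part of $k$. ∎

Let $R$ be the set of plans that occur in a joint outcome at some profile.

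**Lemma 4.** *Each $k\in R$ occurs in joint outcomes with only one payment, denoted $\pi_k$.*

**Proof.** Take two profiles with joint outcomes $(k,P)$ and $(k,P')$. Let $c$ be the type that is zero outside coordinate $k$, with $c_k$ larger than every entry of these profiles. Start from either profile and move the buyers to $c$ one at a time. By Lemma 3, the joint outcome at $(c,c)$ is both $(k,P)$ and $(k,P')$. ∎

The next lemma is the core of the proof.

**Lemma 5.** *Suppose $|R|\ge3$. Then one of the two buyers, say buyer 1, has the following property. If $a,b\in[0,2]^K$ and $(a,b)$ has a joint outcome with plan $k$, then*
$$a_k-\pi_k\ \ge\ a_l-\pi_l\qquad\text{for all }l\in R .$$

**Proof.** For each $k\in R$, choose a witness profile with joint outcome $(k,\pi_k)$. Let $W>2$ exceed every entry of these finitely many witnesses. Then $0\le\pi_k<W$ for all $k\in R$. Set $H=(K+2)W$.

For a linear order $\succ$ on $R$, number the plans of $R$ from $1$ (worst) to $|R|$ (best). Define the type $c^\succ$ by
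$$c^\succ_k=H+W\cdot\operatorname{rank}_\succ(k)\quad (k\in R),\qquad c^\succ_k=H\quad(k\notin R).$$
All its entries lie in $[H,H+KW]$. The numbers $c^\succ_k-\pi_k$, for $k\in R$, are ordered exactly as in $\succ$.

The top coordinate of $c^\succ$ exceeds every other coordinate by at least $W$. Lemma 3 therefore gives:

> $(*)$ A joint outcome with plan $k$ is preserved when a buyer whose entries are all below $W$ switches to $c^\succ$, where $\succ$ ranks $k$ first.

Apply $(*)$ twice to the witness for $k$. This shows that $(c^{\succ_1},c^{\succ_2})$ has joint outcome $(k,\pi_k)$ whenever both orders rank $k$ first.

*Every profile $(c^{\succ_1},c^{\succ_2})$ has a joint outcome.* We have just seen this when the two orders are equal. It suffices to show that the property survives when one buyer changes its order. That buyer could keep its old bundle, worth at least $H$, at a price below $W$. By truthfulness its new utility exceeds $H-W>0$. So its new bundle contains a part, and its new payment is less than
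$$(H+KW)-(H-W)<H .$$
The other buyer values this bundle at $H$ or more. By envy-freeness, its utility is positive too.

Let $F(\succ_1,\succ_2)\in R$ be the plan of this joint outcome. We showed above that $F$ is onto. A buyer of type $c^\succ$ has utility $c^\succ_k-\pi_k$ whenever the joint outcome has plan $k$. Truthfulness thus implies that neither buyer can manipulate $F$. By the Gibbard–Satterthwaite theorem there is a dictator, say buyer 1.

Now let $a,b\in[0,2]^K$, and let $(a,b)$ have joint outcome $(k,\pi_k)$. Choose $\succ_2$ with $k$ first. By $(*)$, the profile $(a,c^{\succ_2})$ has the same joint outcome, so buyer 1 has utility $a_k-\pi_k$ there. For any $l\in R$, buyer 1 could instead report $c^{\succ_1}$ with $l$ first. As the dictator, it would obtain the joint outcome $(l,\pi_l)$ and utility $a_l-\pi_l$. Truthfulness gives the claim. ∎

### Welfare in the hard market

**Lemma 6.** *If $a$ and $b$ are drawn independently from the distribution of the hard market, then both buyers have positive utility with probability at most $\gamma$.*

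**Proof.** The set $R$, the prices $\pi_k$ and the identity of the dictator do not depend on $a$ or $b$. A joint outcome with plan $k$ requires $k\in R$, $a_k>0$ and $b_k>0$. If $|R|\le2$, the probability is at most $2\gamma^2\le\gamma$.

Otherwise, apply Lemma 5, with buyer 1 as the dictator. The positive coordinates of $a$ are independent and continuously distributed. So, almost surely, at most one maximizer of $a_l-\pi_l$ over $l\in R$ has $a_l>0$. Given $a$, there is thus at most one possible plan $k$ for a joint outcome. Since $b$ is independent of $a$, we have $b_k>0$ with probability $\gamma$. ∎

**Proof (of Theorem 1).** A fixed plan has positive value for all $n$ buyers with probability $\gamma^n$, independently across plans. Since $K\gamma^n\ge1/\gamma$, the probability that no plan has this property is at most $e^{-1/\gamma}\le\epsilon$. If there is such a plan, give one of its parts to each buyer and charge each buyer $1$. This outcome is envy-free, and its welfare and revenue are at least $n$.

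Now fix a deterministic, truthful, envy-free mechanism. We first check that, almost surely, every buyer with positive value has positive utility. Fix the reports of the others. By truthfulness, each bundle the buyer can obtain has a single price. Positive value with zero utility requires a positive coordinate of the buyer's type to equal one of these finitely many prices. This has probability zero.

Let $X$ be the number of buyers with positive utility. Then $\mathcal{SW}\le(1+\epsilon)X$ almost surely. Apply Lemma 6 to each pair of buyers, conditioning on the types of the others. Since $X\le1+\binom X2$,
$$\mathbb E[X]\le1+\binom n2\gamma\le1+\epsilon .$$
Hence $\mathbb E[\mathcal{SW}]\le(1+\epsilon)^2$. Averaging gives the same bound for every distribution over such mechanisms.

Finally, $\mathbb E[OPT]\ge(1-\epsilon)n$. The approximation ratio is therefore at least $(1-\epsilon)n/(1+\epsilon)^2\ge(1-3\epsilon)n$. ∎

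**Corollary 1.** *For all $n$ and $m$, every universally truthful envy-free mechanism has ratio $\Omega\big(\min\{n,(m/\log m)^{1/3}\}\big)$.*

**Proof.** Apply Theorem 1 with $\epsilon=1/4$ to as many buyers as its hypothesis allows. Give the remaining buyers the zero valuation. ∎

## 4 Impossibility Results for Multi-unit Auctions

We now turn to identical units. Write $\nu=\min\{n,m\}$.

**Theorem 2.** *The optimal approximation ratio of deterministic, truthful, envy-free multi-unit auctions is exactly $\nu$.*

**Theorem 3.** *There is a universally truthful envy-free multi-unit auction with ratio at most $1+\log_2\nu$. Every envy-free multi-unit auction that is truthful in expectation has ratio $\Omega(\sqrt{\log\nu/\log\log\nu})$.*

Both lower bounds also apply to different goods, since identical units are a special case. They use the following lemma.

**Lemma 7.** *Consider an envy-free mechanism that is truthful in expectation. Let $G$ be a nonempty set of buyers, fix the reports outside $G$, and let $v$ and $f$ be valuations. For $t\in[0,1]^G$, let each $i\in G$ have and report $v+t_if$. Write $U_i(t)$ for its expected utility, and let $y_i(t)=\mathbb E[f(S_i)]$.*

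*Suppose $y_i(t)\ge c$ whenever $t_i>0$. Then, for each $i\in G$,*
$$U_i(1,\dots,1)\ge U_i(0,\dots,0)+c .$$

The hypothesis always holds with $c=0$.

**Proof.** Truthfulness and envy-freeness give, respectively,
$$U_i(t_i',t_{-i})\ge U_i(t)+(t_i'-t_i)\,y_i(t),\tag{1}$$
$$U_j(t)\ge U_i(t)+(t_j-t_i)\,y_i(t).\tag{2}$$
Also $0\le y_i(t)\le f(M)$.

Take a nonempty $J\subseteq G$ and fix the coordinates outside $J$. Let $\psi(\tau)$ be the common expected utility of the members of $J$ when all their coordinates equal $\tau$. We prove by induction on $|J|$ that $\psi(\tau)-c\tau$ is nondecreasing. The case $J=G$ is the lemma.

First, $\psi$ is Lipschitz. Move the members of $J$ from $\tau$ to $\tau'$ one at a time. By (1), each move changes the mover's utility by at most $f(M)|\tau-\tau'|$. By (2), at each intermediate profile the members' utilities differ by at most the same amount. So $|\psi(\tau)-\psi(\tau')|\le2|J|f(M)|\tau-\tau'|$.

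For $|J|=1$, the claim follows from (1) when $\tau>0$, and by continuity at $0$.

For $|J|>1$, fix $i\in J$ and $\tau<1$. Put buyer $i$ at $\tau+\delta$ and the rest of $J$ at $\tau$. Let $\varphi(\delta)$ and $y(\delta)$ be the resulting values of $U_i$ and $y_i$. By (1), $\varphi$ is Lipschitz and $y$ is nondecreasing. Let $y_+=\lim_{\delta\downarrow0}y(\delta)$. Applying (1) at $\delta'\downarrow0$ gives
$$\varphi(\delta)\ge\varphi(0)+\delta y_+=\psi(\tau)+\delta y_+ .$$

By (2), the other members of $J$ have utility at least $\varphi(\delta)-\delta y(\delta)$ at this profile. Move them to $\tau+\delta$. The induction hypothesis for $J\setminus\{i\}$ yields
$$\psi(\tau+\delta)\ \ge\ \varphi(\delta)-\delta y(\delta)+c\delta\ \ge\ \psi(\tau)+c\delta-\delta\,(y(\delta)-y_+).$$
The last term is $o(\delta)$. So $\psi'\ge c$ wherever the derivative exists, and the claim follows because $\psi$ is Lipschitz. ∎

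**Proof (of Theorem 2).** The upper bound is Lemma 1. For the lower bound, take a deterministic, truthful, envy-free mechanism with finite ratio, and let $0<\epsilon<1$. Give $\nu$ buyers the valuations $a_i\cdot\mathbf 1[x\ge1]$, with distinct $a_i\in[1,1+\epsilon]$. Give the others the zero valuation. Then $OPT\ge\nu$. It suffices to show that at most one of the $\nu$ buyers receives anything.

Suppose buyers $i$ and $j$ both receive units, with $a_i>a_j$. Raise $j$'s value to $a_i$. It can still obtain its old bundle for at most $a_j$, so its utility is positive. The two buyers are now identical.

Apply Lemma 7 with $G=\{i,j\}$, $f(x)=Z\cdot\mathbf 1[x=m]$ and $c=0$. After both add $f$ to their valuations, both still have positive utility. Both therefore receive units, and nobody receives all $m$. The welfare is at most $2\nu$, while $OPT\ge Z$. Since $Z$ is arbitrary, this contradicts the finite ratio. ∎

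**Proof (of Theorem 3).** *Upper bound.* Choose $h$ uniformly among the powers of two in $[1,\nu]$. Sell $h$ bundles of $\lfloor m/h\rfloor$ units, at most one per buyer, in an $(h+1)$-st price auction. The price is zero if $h=n$. Each such auction is truthful and envy-free.

Sort the nonempty bundles of an optimal allocation by decreasing size. Those in positions $h,\dots,2h-1$ have at most $\lfloor m/h\rfloor$ units each, so the auction with parameter $h$ obtains at least their total value. Summing over $h$ proves the bound.

*Lower bound.* Let the integer $\alpha$ be an upper bound on the ratio. Set $\rho=16\alpha$ and $L=\lfloor\log_\rho\nu\rfloor$. We show that $L\le64\alpha^2$. This gives $\log\nu<(64\alpha^2+1)\log(16\alpha)$, which implies the theorem. Assume $L\ge1$.

For $0\le j\le L$, let $g_j=\rho^{L-j}$ and $G_j=\{1,\dots,g_j\}$. Let $A_j=G_j\setminus G_{j+1}$ for $j<L$, and let $A_L=G_L$. For $1\le j\le L$, define
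$$h_j=4\alpha g_j=g_{j-1}/4,\qquad s_j=\lfloor m/h_j\rfloor,\qquad e_j(x)=\mathbf 1[x\ge s_j].$$
The sizes $s_j$ are increasing, and $s_j>m/(2h_j)$. So $h_j$ buyers can simultaneously receive $s_j$ units each, but $2h_j$ buyers cannot.

Define valuations recursively by $z^0=0$ and, for $1\le j\le L$,
$$b_j=n\,(z^{j-1}(m)+1),\qquad w^{j-1}=z^{j-1}+b_je_j,\qquad z^j=w^{j-1}+e_j .$$
Set $w^L=z^L$.

All buyers start with the zero valuation, and we change the profile in $L$ rounds. Round $j$ has two steps:

1. The group $G_{j-1}$ moves from $z^{j-1}$ to $w^{j-1}$.
2. The subgroup $G_j$ moves from $w^{j-1}$ to $z^j$.

At the end, the buyers in $A_j$ have valuation $w^j$.

*Each round raises the expected utility of buyer 1 by at least $1/(4\alpha)$.* By Lemma 7, step 1 does not lower it. For step 2, consider any profile in which each $i\in G_j$ has valuation $w^{j-1}+t_ie_j$ with $t_i\in[0,1]$. Let $X$ be the number of members of $G_{j-1}$ who receive at least $s_j$ units.

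Every buyer outside $G_{j-1}$ has valuation at most $z^{j-1}$. Hence
$$\mathcal{SW}\le b_jX+n\,(z^{j-1}(m)+1)=b_j(X+1),\qquad OPT\ge b_jh_j .$$
It follows that $\mathbb E[X]\ge h_j/\alpha-1\ge3g_j$. Since $X<2h_j$,
$$\Pr[X>g_j]\ \ge\ \frac{2g_j}{2h_j}=\frac1{4\alpha}.$$

If $X>g_j$, some buyer $i'\in A_{j-1}$ receives at least $s_j$ units. Take any $i\in G_j$ with $t_i>0$. Adding the two no-envy inequalities between $i$ and $i'$ gives $t_i\,(e_j(|S_i|)-e_j(|S_{i'}|))\ge0$. So $i$ also receives at least $s_j$ units. Lemma 7 now applies with $f=e_j$ and $c=1/(4\alpha)$, proving the claim.

At the final profile, buyer 1 therefore has expected utility at least $L/(4\alpha)$.

*In every envy-free outcome at the final profile, buyer 1 has utility at most $16\alpha$.* Let $\bar u_j$ be the common utility of the buyers in $A_j$, so that buyer 1 has utility $\bar u_L$.

For $j<L$ we have $|A_j|>2h_{j+1}$, so some member of $A_j$ receives fewer than $s_{j+1}$ units. For $j=0$, this gives $\bar u_0=0$. For $1\le j<L$, the valuations $w^j$ and $w^{j-1}$ differ by at most $1$ on that member's bundle. For $j=L$, they differ by at most $1$ on every bundle. Envy-freeness gives
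$$\bar u_j\le\bar u_{j-1}+1\qquad(1\le j\le L).$$

Moreover, $w^j$ and $w^{j-1}$ agree on bundles of fewer than $s_j$ units. So if $\bar u_j>\bar u_{j-1}$, every member of $A_j$ receives at least $s_j$ units. The set $A_j$ then consumes at least
$$\frac{g_j}2\cdot\frac m{2h_j}=\frac m{16\alpha}$$
units. This can happen for at most $16\alpha$ indices $j$, so $\bar u_L\le16\alpha$.

The two claims give $L/(4\alpha)\le16\alpha$, as required. ∎

### Walrasian pricing

With a single price per unit, the loss is large even for concave valuations. It is governed by how much a buyer *could* demand, and it does not shrink as the market grows.

**Theorem 4.** *Let $2\le d\le m\le n$ and $h=\lfloor m/d\rfloor$. Suppose valuations are concave and constant beyond $d$ units, and the outcome must be a Walrasian envy-free pricing with one price per unit. A deterministic truthful mechanism achieves ratio $m/h$. Every mechanism that is truthful in expectation has ratio at least $m/(h+1)$. Both bounds tend to $d$ as $m\to\infty$.*

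**Proof.** Order the buyers by $v_i(1)$, breaking ties by index. Let $p$ be the $(h+1)$-st highest of these values. Each of the first $h$ buyers receives the largest quantity it demands at price $p$, up to $d$ units. The others receive nothing, which by concavity is optimal for them.

A buyer can only ever purchase at the $h$-th highest first-unit value among the others, and truthful reporting gives it an optimal quantity at that price. So the mechanism is truthful. At least $h$ units are sold, and hence
$$\mathcal{SW}\ge\sum_iu_i+ph,\qquad OPT\le\sum_iu_i+pm .$$
The ratio is at most $m/h$.

For the lower bound, let $a=1+\epsilon$. Give $h+1$ buyers the valuation $a\min\{x,d\}$, and give the rest $\min\{x,1\}$. At any price below $a$ the demand exceeds $m$, so the price is at least $a$ almost surely.

Lower these $h+1$ valuations to $a\min\{x,1\}$, one at a time. Before its move, the mover has utility zero. Its old type could imitate the new one, so its expected utility after the move is also zero. The price therefore remains at least $a$ almost surely. At the final profile $\mathcal{SW}\le(h+1)a$ and $OPT\ge m$. Let $\epsilon\to0$. ∎

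## 5 Discussion

For general valuations, the optimal ratio of universally truthful envy-free auctions is $(1-o(1))n$ once there are polynomially many items. For identical units, nonlinear valuations already rule out any constant ratio. The near-efficiency obtained in [BFMZ17] thus does not extend in either direction.

Several questions remain open. As a function of the number of different items, our bounds leave a gap between $(m/\log m)^{1/3}$ and $m$. The proof of Theorem 1 uses universal truthfulness and complementarities. We do not know whether a polynomial lower bound holds under truthfulness in expectation, or for submodular valuations. Theorem 3 leaves a roughly quadratic gap. Finally, our lower bounds use nonnegative payments and envy-freeness of the realized outcome. It would be interesting to know whether subsidies, or envy-freeness in expectation, permit a constant ratio.

## References

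[AB19] E. M. Azevedo and E. Budish. Strategy-proofness in the large. *Review of Economic Studies* 86, 2019.

[BFMZ17] S. Brânzei, A. Filos-Ratsikas, P. B. Miltersen and Y. Zeng. Walrasian pricing in multi-unit auctions. *MFCS*, 2017. arXiv:1602.08719.

[BJ95] S. Barberà and M. O. Jackson. Strategy-proof exchange. *Econometrica* 63, 1995.

[CFF+11] E. Cohen, M. Feldman, A. Fiat, H. Kaplan and S. Olonetsky. Truth, envy, and truthful market clearing bundle pricing. *WINE*, 2011.

[FGL16] M. Feldman, N. Gravin and B. Lucier. Combinatorial Walrasian equilibrium. *SIAM Journal on Computing* 45, 2016.

[FL12] M. Feldman and J. Lai. Mechanisms and impossibilities for truthful, envy-free allocations. *SAGT*, 2012.

[GH03] A. V. Goldberg and J. D. Hartline. Envy-free auctions for digital goods. *ACM EC*, 2003.

[GHK+05] V. Guruswami, J. D. Hartline, A. R. Karlin, D. Kempe, C. Kenyon and F. McSherry. On profit-maximizing envy-free pricing. *SODA*, 2005.

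[Gib73] A. Gibbard. Manipulation of voting schemes: a general result. *Econometrica* 41, 1973.

[Leo83] H. B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. *Journal of Political Economy* 91, 1983.

[Nis02] N. Nisan. The communication complexity of approximate set packing and covering. *ICALP*, 2002.

[Pap03] S. Pápai. Groves sealed bid auctions of heterogeneous objects with fair prices. *Social Choice and Welfare* 20, 2003.

[Ron24] S. Ron. Impossibilities for obviously strategy-proof mechanisms. *SODA*, 2024.

[Sat75] M. A. Satterthwaite. Strategy-proofness and Arrow's conditions: existence and correspondence theorems for voting procedures and social welfare functions. *Journal of Economic Theory* 10, 1975.

[SS71] L. S. Shapley and M. Shubik. The assignment game I: the core. *International Journal of Game Theory* 1, 1971.
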